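\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the small-time global null controllability\\ of generalized Burgers' equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Robin's theorem on the small-time global null controllability of $y_t+f(y)_x-y_{xx}=u(t)$ on $[0,1]$, with $y(t,0)=v(t)$ and $y(t,1)=0$. A single argument covers $f(y)=|y|^{\gamma-1}y$ for $\gamma>3/2$ and $f(y)=|y|^\gamma$ for $\gamma\geq2$. We do not describe the boundary layer: it has a sign, so it is enough to follow its first moment. An appendix, not needed for this proof, shows that for the first flux the result holds for every $\gamma>1$, even with $u=0$.
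\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Description of the system}
Let $\gamma>1$ and $T>0$. We consider the control system
\begin{equation}\label{eq:sys}
\left\{
\begin{array}{ll}
y_t+f(y)_x-y_{xx}=u(t)\quad&\text{on }(0,T)\times(0,1),\\
y(t,0)=v(t),\quad y(t,1)=0&\text{on }(0,T),\\
y(0,x)=y_0(x)&\text{on }(0,1).
\end{array}
\right.
\end{equation}
As in \cite{Rob23}, we call it $(E_\gamma)$ when $f(y)=|y|^{\gamma-1}y$ and $(F_\gamma)$ when $f(y)=|y|^\gamma$. The problem is to choose the scalar functions $u$ and $v$ so that $y(T)=0$, however large $y_0$ and however small $T$ may be.

\subsection{Motivation and earlier results}
Fast control of a large state creates a boundary layer at the uncontrolled end $x=1$. This makes \eqref{eq:sys} a model for the control of viscous fluids near an uncontrolled wall; see \cite{CMS20}.

For the classical equation $(F_2)$, local controllability is due to Fursikov and Imanuvilov \cite{FI96}. Small-time global null controllability fails with boundary controls alone \cite{GI07}, and with $u$ alone \cite{Mar18}. Chapouly \cite{Cha09} obtained it using $u$ and two boundary controls. Marbach \cite{Mar14} then removed the control at $x=1$, by computing the boundary layer through the Cole--Hopf transform \cite{Col51,Hop50}.

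Robin \cite{Rob23} extended this to $(E_\gamma)$ and $(F_\gamma)$, and his proof is the only one we know of. It starts from the shape of the large steady states and compares the solution with them in the uniform norm. It then invokes $L^1$--$L^\infty$ smoothing theorems for viscous conservation laws, and ends with Kakutani's fixed point theorem. The case $(F_2)$ is quoted from \cite{Mar14}. None of these ingredients is used below. Apart from basic parabolic theory, our only external input is the cost of null controls for the heat equation.

\subsection{Statement of the main result}
For $y_0\in L^\infty(0,1)$, $u\in L^\infty(0,T)$ and $v\in H^{1/4}(0,T)\cap L^\infty(0,T)$, the solution of \eqref{eq:sys} means, as in \cite{Rob23}, the unique weak solution in
\[
C^0([0,T];L^2)\cap L^2(0,T;H^1)\cap L^\infty((0,T)\times(0,1)).
\]
Finitely many such controls can be concatenated, because $1/4<1/2$ \cite{LM72}.

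\begin{theorem}[{\cite[Theorem 1]{Rob23}}]\label{th:main}
Consider $(E_\gamma)$ with $\gamma>3/2$, or $(F_\gamma)$ with $\gamma\geq2$. For all $y_0\in L^\infty(0,1)$ and $T>0$, there are $u\in L^\infty(0,T)$ and $v\in H^{1/4}(0,T)\cap L^\infty(0,T)$ such that $y(T)=0$.
\end{theorem}

\begin{remark}
The case of $(E_\gamma)$ with $1<\gamma\leq3/2$ is left open in \cite{Rob23}. We come back to it in Section~\ref{sec:ccl}.
\end{remark}

We keep the strategy of Marbach and Robin, which is an instance of Coron's return method \cite{Cor92}. What changes is the estimates.
\begin{itemize}
\item Hyperbolic stage, first part. We take $u=0$ and $v=\theta\gg1$. One test function shows that $\theta-y\geq0$ has a first moment $O(\theta^{3-2\gamma})$ about $x=1$. It is the product of a linear and an exponential weight; such weights are used separately in \cite{Rob23}.
\item Hyperbolic stage, second part. We subtract $\theta$ by means of $u$, so quickly that the moment has no time to grow.
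\item Passive stage. With null controls, the small moment yields a small $H^1_0$ norm. We modify Robin's moment identity by a multiplier of Cole--Hopf type, which handles both fluxes, and finish with an energy estimate in the manner of Nash \cite{Nas58}.
\item Parabolic stage. We reach zero by applying controls of the heat equation repeatedly. This is the method of Liu, Takahashi and Tucsnak \cite{LTT13}, seen as a time iteration as in \cite{Mar26}.
\end{itemize}

\subsection{Preliminaries}
Null controls keep the state at zero. It is therefore enough to fix $T\in(0,1]$ and to reach zero no later than $4T$. We write $\int$ for $\int_0^1dx$ and $\|\cdot\|$ for the $L^2$ norm in space. Constants $C$ do not depend on $\theta$.

\subsubsection{Comparison principle and regularity}
We use three standard facts. First, a bounded subsolution $y$ stays below a bounded supersolution $\tilde y$ if it is below at the initial time and at both ends. (Test with $(y-\tilde y)_+$ and apply Gronwall's lemma.)

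Second, let $z_t-z_{xx}=\phi\in L^2_tL^2_x$ on a bounded interval, with zero boundary values and $z(0)\in H^1_0$. Then $z\in L^2_tH^2_x\cap H^1_tL^2_x\cap C^0_tH^1_0$, and multiplication by $-z_{xx}$ gives
\begin{equation}\label{eq:heat}
\|z_x(t)\|^2\leq\|z_x(0)\|^2+\frac12\int_0^t\|\phi(s)\|^2\,ds.
\end{equation}
On an open time interval where $v$ is affine, this applies to $y-(1-x)v$, starting from almost any time. Hence $y\in L^2_tH^2_x\cap H^1_tL^2_x$ locally in that interval, which justifies the computations below for almost every $t$. They can be integrated up to the ends of the time interval, since $y\in C^0_tL^2_x$.

Third, when $u=v=0$, multiplication by $y$ gives
\begin{equation}\label{eq:energy}
\frac{d}{dt}\|y\|^2=-2\|y_x\|^2.
\end{equation}

\subsubsection{The gap between two ordered solutions}
\begin{lemma}\label{lem:gap}
Let $y\leq\tilde y$ have the above regularity, solve the first line of \eqref{eq:sys} with the same $u$, and coincide at $x=0$. Set $w=\tilde y-y$ and $g=f(\tilde y)-f(y)$. If $\rho\in C^2([0,1])$ is non-negative, $\rho(1)=0$ and $\rho'(1)=-1$, then
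\begin{equation}\label{eq:gap}
\frac{d}{dt}\int\rho w\leq w(t,1)+\int(\rho'g+\rho''w).
\end{equation}
If $y$ and $\tilde y$ also coincide at $x=1$, then $\int w$ is non-increasing.
\end{lemma}

\begin{proof}
We have $w_t=(w_x-g)_x$. At $x=0$, we have $w=g=0$, and $w_x\geq0$ because $w\geq0$. Two integrations by parts give \eqref{eq:gap}, after dropping the term $-\rho(0)w_x(t,0)\leq0$. If moreover $w(t,1)=0$, then $\frac{d}{dt}\int w=w_x(t,1)-w_x(t,0)\leq0$.
\end{proof}

\section{Hyperbolic stage, first part: toward a large constant}

\subsection{The control strategy}
Let $\theta\geq\max(1,2\|y_0\|_{L^\infty})$ and $\tau=\theta^{3-3\gamma}$. Let $U(t)$ equal $\theta$ on $[0,T]$ and decrease affinely to $0$ on $[T,T+\tau]$. On $[0,T+\tau]$ we take
\[
u=U',\qquad v=U.
\]
The functions $U$ and $U-2\theta$ solve the first line of \eqref{eq:sys}, and they enclose the initial and boundary values of $y$. By comparison,
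\begin{equation}\label{eq:sign}
0\leq w\leq2\theta,\qquad\text{where } w=U-y.
\end{equation}
Thus Lemma~\ref{lem:gap} applies with $\tilde y=U$, $g=f(U)-f(y)$ and $w(t,1)=U(t)$. We follow the moment
\[
M(t)=\int(1-x)\,w(t,x).
\]

\subsection{The moment estimate}
\begin{proposition}\label{prop:first}
For $\theta$ large enough, $M(T)\leq C\theta^{3-2\gamma}$.
\end{proposition}

\begin{proof}
On $[0,T]$ we have $u=0$, so $-\theta/2\leq y\leq\theta$ by comparison. Where $y\geq0$, we have $g=\theta^\gamma-y^\gamma\geq\theta^{\gamma-1}w$. Where $y<0$, we have $g\geq\theta^\gamma-(\theta/2)^\gamma\geq\theta^\gamma/2\geq\theta^{\gamma-1}w/4$. In both cases,
\[
g\geq2\lambda w,\qquad\text{where }\lambda=\theta^{\gamma-1}/8.
\]
The weight $\rho(x)=(1-x)e^{\lambda(1-x)}$ satisfies $\rho'\leq0$ and $\rho''+2\lambda\rho'=-\lambda^2\rho$. So \eqref{eq:gap} gives
\[
\frac{d}{dt}\int\rho w\leq\theta-\lambda^2\int\rho w.
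\]
Since $1-x\leq\rho\leq e^\lambda$, it follows that $M(T)\leq2\theta e^{\lambda-\lambda^2T}+\theta\lambda^{-2}$. For $\theta$ large, this is at most $2\theta\lambda^{-2}=128\,\theta^{3-2\gamma}$.
\end{proof}

\section{Hyperbolic stage, second part: back to zero up to a small moment}

\begin{lemma}\label{lem:second}
There is a constant $A=A(\gamma)$ such that, for $\theta$ large enough, $y_1=y(T+\tau)$ satisfies
\begin{equation}\label{eq:residue}
-2\theta\leq y_1\leq0,\qquad\int(1-x)|y_1|\leq A\theta^{3-2\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
At time $T+\tau$ we have $y=-w$, so the first bound is \eqref{eq:sign}. Since $|y|\leq2\theta$ throughout, \eqref{eq:gap} with $\rho=1-x$ gives $M'\leq U-\int g\leq C\theta^\gamma$. Hence $M(T+\tau)\leq M(T)+C\theta^\gamma\tau\leq A\theta^{3-2\gamma}$.
\end{proof}

\section{Passive stage: from a small moment to a small norm}

\begin{proposition}\label{prop:passive}
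Under the assumptions of Theorem~\ref{th:main}, let $y$ be the solution with null controls and an initial state $y_1$ satisfying \eqref{eq:residue}. There is $t^*\in(0,T)$ such that $y(t^*)\in H^1_0(0,1)$ and
\[
\|y_x(t^*)\|\leq CT^{-2}\theta^{(3-2\gamma)/\gamma}.
\]
\end{proposition}

\begin{proof}
By comparison, $w=-y$ satisfies $0\leq w\leq2\theta$. We are in the setting of Lemma~\ref{lem:gap} with $\tilde y=0$. Here $g=w^\gamma$ for $(E_\gamma)$, and $g=-w^\gamma$ for $(F_\gamma)$. Set $\kappa=2(2\theta)^{\gamma-2}$. If $\gamma\geq2$, then $\kappa w^2\geq2w^\gamma$. So, for both equations,
\begin{equation}\label{eq:coercive}
g+\kappa w^2\geq w^\gamma.
\end{equation}

\emph{A space-time estimate.} Let $P(t,x)=\int_0^xw(t,\xi)\,d\xi$, so that $\int P=\int(1-x)w$. We have $P_t=w_x-g-w_x(t,0)\leq w_x-g$. Multiply by $e^{\kappa P}$ and integrate by parts. Since $w$ vanishes at both ends, \eqref{eq:coercive} gives
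\begin{equation}\label{eq:hopf}
\frac{d}{dt}\int\frac{e^{\kappa P}-1}{\kappa}\leq\int e^{\kappa P}(w_x-g)=-\int e^{\kappa P}(\kappa w^2+g)\leq-\int w^\gamma.
\end{equation}
At $t=0$, \eqref{eq:residue} gives $\int P\leq A\theta^{3-2\gamma}$, and hence
\[
\max_xP^2=2\int Pw\leq4\theta\int P\leq4A\theta^{4-2\gamma}.
\]
Thus $\kappa P\leq C$ at $t=0$, and so $(e^{\kappa P}-1)/\kappa\leq e^CP$ at that time. Integrating \eqref{eq:hopf}, we find $\int_0^T\!\int w^\gamma\leq C\theta^{3-2\gamma}$. By H\"older's inequality,
\[
\eps:=\int_0^T\!\!\int w\leq C\theta^{(3-2\gamma)/\gamma}.
\]

\emph{Smoothing.} As $\int w$ is non-increasing, $\int w(t)\leq\eps/t$. Hence $\|w\|^2\leq\|w\|_{L^\infty}\int w\leq\eps\|w_x\|/t$, and \eqref{eq:energy} gives
\[
\frac{d}{dt}\big(t^4\|w\|^2\big)+t^4\|w_x\|^2\leq4\eps t^2\|w_x\|-t^4\|w_x\|^2\leq4\eps^2.
\]
Therefore $\int_0^Tt^4\|w_x\|^2\,dt\leq4T\eps^2$. So there is $t^*\in(0,T)$ with $w(t^*)\in H^1_0$ and $\|w_x(t^*)\|^2\leq20\eps^2/T^4$.
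\end{proof}

\section{Parabolic stage: reaching zero exactly}

We use the classical estimate on the cost of null controls for the heat equation \cite{FI96,FZ00}.
\begin{quote}
There is $C_0>0$ with the following property. For all $\sigma\in(0,1]$ and $z_0\in L^2(-1,1)$, there is $h\in L^2((0,\sigma)\times(-1,1))$, vanishing for $x>0$ and of norm at most $e^{C_0/\sigma}\|z_0\|$, such that the solution of $z_t-z_{xx}=h$, $z(t,\pm1)=0$, $z(0)=z_0$ satisfies $z(\sigma)=0$.
\end{quote}

\begin{lemma}\label{lem:local}
Consider $(E_\gamma)$ or $(F_\gamma)$ with $\gamma>1$. There is $\delta=\delta(\gamma,T)>0$ such that every $y_0\in H^1_0(0,1)$ with $\|y_0'\|\leq\delta$ is steered to zero in time $T$ by $u=0$ and some $v\in H^{1/2}(0,T)\cap L^\infty(0,T)$.
\end{lemma}

\begin{proof}
Extend $y_0$ by zero to $(-1,1)$. On $H^1_0(-1,1)$ we use the norm $\|z\|_*=\|z_x\|$, which dominates the $L^2$ and $L^\infty$ norms. Let $\tilde f$ be the $C^1$ function equal to $f$ on $[-1,1]$ and affine on each side of this interval. Then $|\tilde f'(r)|\leq\gamma\min(1,|r|^{\gamma-1})$. Since $\tilde f$ is globally Lipschitz, the problem
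\[
y_t-y_{xx}=h-\tilde f(y)_x,\qquad y(t,\pm1)=0,\qquad y(0)=y_0
\]
has a unique solution for each $h\in L^2_tL^2_x$, with the regularity stated before \eqref{eq:heat}.

Fix $q\in(1,\gamma)$ and set $t_n=T(1-q^{-n})$. We define $h$ inductively: on $(t_n,t_{n+1})$, it is the above null control for the \emph{heat} equation starting from $y(t_n)$. Set
\[
\eps_n=\|y(t_n)\|_*,\qquad m_n=\max_{[t_n,t_{n+1}]}\|y\|_*,\qquad H_n=\|h\|_{L^2((t_n,t_{n+1})\times(-1,1))}.
\]
By \eqref{eq:heat}, the bound $|\tilde f'|\leq\gamma$ and Gronwall's lemma, $m_n^2\leq e^{\gamma^2}(\eps_n^2+H_n^2)$. The cost estimate then provides $a=a(\gamma,q,T)>0$ such that
\[
H_n+\gamma m_n\leq e^{aq^n}\eps_n.
\]
The difference between $y$ and the controlled heat solution vanishes at $t_n$ and equals $y(t_{n+1})$ at $t_{n+1}$. It solves the heat equation with source $-\tilde f'(y)y_x$, whose $L^2_x$ norm is at most $\gamma m_n^\gamma$. By \eqref{eq:heat} again,
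\[
\eps_{n+1}\leq\gamma m_n^\gamma\leq\big(e^{aq^n}\eps_n\big)^\gamma.
\]
Define $b>a$ by $\gamma(b-a)=qb$, and let $\delta=e^{-b}$. By induction $\eps_n\leq e^{-bq^n}$, and so $H_n+\gamma m_n\leq e^{-(b-a)q^n}$. It follows that $h\in L^2((0,T)\times(-1,1))$, that $|y|\leq1$, and that $y(T)=0$.

In particular $\tilde f(y)=f(y)$. The restriction of $y$ to $x\in(0,1)$ therefore solves \eqref{eq:sys} with $u=0$ and $v=y(\cdot,0)$. This trace is bounded, and it lies in $H^{1/2}(0,T)$ because $y\in H^1((0,T)\times(-1,1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $\gamma>3/2$, we can take $\theta$ so large that Lemma~\ref{lem:second} applies, $\tau\leq T$, and the bound in Proposition~\ref{prop:passive} is at most $\delta$. Apply the controls $(U',U)$ for a time $T+\tau$, then null controls for a time $t^*$, then the controls of Lemma~\ref{lem:local}. The state is zero at time $2T+\tau+t^*\leq4T$.
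\end{proof}

\section{Conclusion and open problems}\label{sec:ccl}

Each restriction on $\gamma$ was used once: $\gamma>3/2$ makes the moment $\theta^{3-2\gamma}$ small, and $\gamma\geq2$ gives \eqref{eq:coercive} for $(F_\gamma)$. Robin \cite[Section 6.1]{Rob23} asks whether $(E_\gamma)$ remains small-time globally null controllable for $1<\gamma\leq3/2$, and suggests oscillating controls. The answer is yes, and the interior control is not even needed.

\begin{theorem}\label{th:odd}
Let $\gamma>1$, $y_0\in L^\infty(0,1)$ and $T>0$. There is $v\in H^{1/4}(0,T)\cap L^\infty(0,T)$ such that the solution of $(E_\gamma)$ with $u=0$ satisfies $y(T)=0$.
\end{theorem}

The proof, given in Appendix~\ref{ap:odd}, relies on the oddness of the flux. There is no conflict with the obstruction of \cite{GI07}, which concerns the quadratic flux. We do not know whether Theorem~\ref{th:main} holds for $(F_\gamma)$ with $1<\gamma<2$.

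\appendix
\section{The odd flux with a single boundary control}\label{ap:odd}

We combine a bound independent of the data, in the spirit of \cite{Cor07}, with the cancellation of finitely many modes, in the spirit of the well-prepared dissipation of \cite{CMS20}. The cancellation comes from the Borsuk--Ulam theorem \cite{Bor33}: every continuous odd map from a sphere centred at $0$ in $\R^{N+1}$, for any norm, to $\R^N$ has a zero.

\begin{proof}[Proof of Theorem~\ref{th:odd}]
It is enough to fix $T\in(0,1]$ and to reach zero no later than $5T$. Let $R=\|y_0\|_{L^\infty}$, $\theta\geq\max(1,R)$ and $N\geq1$. Cut $(0,T)$ into equal intervals $I_0,\dots,I_N$, and set
\[
S=\{c\in\R^{N+1}:\max_j|c_j|=\theta\}.
\]
For $c\in S$, let $v_c=c_j$ on $I_j$ and $v_c=0$ for $t>T$. Let $y$, $z_c$ and $y^\pm$ be the solutions with controls $(0,v_c)$ and initial states $y_0$, $0$ and $\pm R$. By comparison, they take values in $[-\theta,\theta]$, and both $y$ and $z_c$ lie between $y^-$ and $y^+$.

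\emph{Step 1: a uniform bound.} For $t>T$, let $k(t)=\big(\frac{\gamma-1}{2}(t-T)\big)^{-1/(\gamma-1)}$, so that $k'=-k^\gamma/2$. The function $Y=(1+x)k$ satisfies $Y_t+f(Y)_x-Y_{xx}\geq-k^\gamma+\gamma k^\gamma\geq0$, and it tends uniformly to $+\infty$ as $t\downarrow T$. By comparison and oddness, $|y|\leq Y\leq2k(2T)$ for $t\geq2T$. Then \eqref{eq:energy} bounds $y_x$, and hence $f(y)_x$, in $L^2((2T,3T)\times(0,1))$. The same holds for $z_c$. Applying \eqref{eq:heat} from a suitable time in $(2T,3T)$, we get
\[
\|y_x(3T)\|\leq K,\qquad\|\partial_xz_c(3T)\|\leq K,
\]
where $K$ depends only on $\gamma$ and $T$.

\emph{Step 2: the initial state is forgotten.} Let $w=y^+-y^-$ and $g=f(y^+)-f(y^-)\geq0$. We claim that, for fixed $N$, $\int w(3T)\to0$ as $\theta\to\infty$, uniformly in $c\in S$. Changing $c$ into $-c$ changes $y^\pm$ into $-y^\mp$ and leaves $w$ unchanged. So we may assume that $c_j=\theta$ for some $j$.

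Use \eqref{eq:gap} with $\rho=1-x$, first for the pair $y^-\leq y^+$ on $(0,T)$, then for the pair $y^-\leq\theta$ on $I_j$. This gives
\[
\int_0^T\!\!\int g\leq R,\qquad\int_{I_j}\!\int\big(\theta^\gamma-f(y^-)\big)\leq2\theta.
\]
By the second bound, the subset $B$ of $I_j\times(0,1)$ where $y^-<\theta/2$ has measure at most $4\theta^{1-\gamma}$. On the rest of $I_j\times(0,1)$ we have $g\geq(\theta/2)^{\gamma-1}w$. On $B$ we use $g=\int_{y^-}^{y^+}\gamma|r|^{\gamma-1}dr\geq2^{1-\gamma}w^\gamma$ and H\"older's inequality. Since $\int w$ is non-increasing,
\[
\frac{T}{N+1}\int w(3T)\leq\int_{I_j}\!\int w\leq(2/\theta)^{\gamma-1}R+\big(4\theta^{1-\gamma}\big)^{1-1/\gamma}\big(2^{\gamma-1}R\big)^{1/\gamma},
\]
which proves the claim.

\emph{Step 3: the choice of $c$.} The map $c\mapsto z_c(3T)\in L^2$ is odd. To see that it is continuous on $S$, write $z_c-z_{c'}=\ell+r$, where $\ell$ solves the heat equation with the same initial and boundary values as $z_c-z_{c'}$. Then $|\ell|\leq\max_j|c_j-c_j'|$, $r(0)=0$, and
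\[
\frac{d}{dt}\|r\|^2\leq\|f(z_c)-f(z_{c'})\|^2\leq\gamma^2\theta^{2\gamma-2}\|\ell+r\|^2.
\]
Gronwall's lemma gives the continuity.

By the Borsuk--Ulam theorem, there is $c\in S$ such that $\int z_c(3T,x)\sin(n\pi x)=0$ for $1\leq n\leq N$. Step 1 and Parseval's identity then give $\|z_c(3T)\|\leq K/N$. Since $|y|\leq|z_c|+w$ and $\|y(3T)\|_{L^\infty}\leq K$,
\[
\|y(3T)\|^2\leq K\Big(\frac KN+\int w(3T)\Big).
\]
Choose $N$, and then $\theta$ by Step 2, so that the right-hand side is at most $2T\delta^2$. By \eqref{eq:energy}, there is a time in $(3T,4T)$ at which $y\in H^1_0$ and $\|y_x\|\leq\delta$. From that time on, we apply Lemma~\ref{lem:local}.
\end{proof}

\begin{thebibliography}{CMS20}

\bibitem[Bor33]{Bor33} K. Borsuk. Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are. \emph{Fund. Math.} 20 (1933).

\bibitem[Cha09]{Cha09} M. Chapouly. Global controllability of nonviscous and viscous Burgers-type equations. \emph{SIAM J. Control Optim.} 48 (2009).

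\bibitem[Col51]{Col51} J. D. Cole. On a quasi-linear parabolic equation occurring in aerodynamics. \emph{Quart. Appl. Math.} 9 (1951).

\bibitem[Cor92]{Cor92} J.-M. Coron. Global asymptotic stabilization for controllable systems without drift. \emph{Math. Control Signals Systems} 5 (1992).

\bibitem[Cor07]{Cor07} J.-M. Coron. Some open problems on the control of nonlinear partial differential equations. \emph{Contemp. Math.} 446 (2007).

\bibitem[CMS20]{CMS20} J.-M. Coron, F. Marbach and F. Sueur. Small-time global exact controllability of the Navier--Stokes equation with Navier slip-with-friction boundary conditions. \emph{J. Eur. Math. Soc.} 22 (2020).

\bibitem[FZ00]{FZ00} E. Fern\'andez-Cara and E. Zuazua. The cost of approximate controllability for heat equations: the linear case. \emph{Adv. Differential Equations} 5 (2000).

\bibitem[FI96]{FI96} A. V. Fursikov and O. Yu. Imanuvilov. \emph{Controllability of Evolution Equations}. Lecture Notes Series 34, Seoul National University, 1996.

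\bibitem[GI07]{GI07} S. Guerrero and O. Yu. Imanuvilov. Remarks on global controllability for the Burgers equation with two control forces. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007).

\bibitem[Hop50]{Hop50} E. Hopf. The partial differential equation $u_t+uu_x=\mu u_{xx}$. \emph{Comm. Pure Appl. Math.} 3 (1950).

\bibitem[LM72]{LM72} J.-L. Lions and E. Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vols.\ I and II. Springer, 1972.

\bibitem[LTT13]{LTT13} Y. Liu, T. Takahashi and M. Tucsnak. Single input controllability of a simplified fluid-structure interaction model. \emph{ESAIM Control Optim. Calc. Var.} 19 (2013).

\bibitem[Mar14]{Mar14} F. Marbach. Small time global null controllability for a viscous Burgers' equation despite the presence of a boundary layer. \emph{J. Math. Pures Appl.} 102 (2014). arXiv:1301.2987.

\bibitem[Mar18]{Mar18} F. Marbach. An obstruction to small time local null controllability for a viscous Burgers' equation. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018). arXiv:1511.04995.

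\bibitem[Mar26]{Mar26} F. Marbach. Time-iteration methods for controllability. arXiv:2602.19272 (2026).

\bibitem[Nas58]{Nas58} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958).

\bibitem[Rob23]{Rob23} R. Robin. Small-time global null controllability of generalized Burgers' equations. \emph{ESAIM Control Optim. Calc. Var.} 29 (2023), article 26. Numbering refers to arXiv:2206.05931.

\end{thebibliography}
\end{document}
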